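\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: }\textit{#2}\par\noindent}
\newcommand{\proofof}[2]{\bigskip\noindent\textbf{Proof of part (#1) of Proposition \ref{#2}}\par}

\begin{document}

\title{Training as Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trainer commits to a Markov process of challenges, and a rational agent responds by adjusting his capabilities in small steps. We characterize the long-run outcomes that the trainer can induce as the steps become small, on any region where she can steer the agent in every direction. The result covers any number of capabilities, any smooth concave payoff and any positive discount factor. For a patient agent, the trainer's problem is a Bayesian persuasion problem. Impatience replaces Bayes plausibility with an explicit, tighter constraint. With one capability, optimal periodization of a patient agent is worth a doubling of the training budget when upward and downward speeds are equal, whatever the payoff. With several capabilities, a cycle of at most three fixed challenges can generate unbounded growth. We determine exactly which adjustment technologies permit this.
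\end{abstract}

\section{Introduction}

A coach who plans a season, or a commander who plans a year of drills, makes two decisions. One is how often each kind of challenge will occur. The other is how the challenges will be arranged in time, and how much the trainee will know about them in advance. The practice of periodization rests on the belief that the second decision matters a great deal. This paper asks how much it can achieve.

Eliaz and Spiegler (2021) proposed a model for this question. A trainer commits to a Markov process of challenges whose average intensity is at most $\mu$. A forward-looking agent can change his capability by one unit per period. He pays $c<1$ for each unit he maintains and $1$ for each unit by which he falls short of the challenge. The highest capability that can be sustained at all times is $2\mu-1$ for a myopic agent and $\mu/c-1$ for an arbitrarily patient one.\footnote{The published version, Eliaz and Spiegler (2023), studies the same two polar cases and interprets the agent as an organization.} The two results have different proofs, both tailored to the payoff function. The authors note an informal resemblance to Bayesian persuasion (Kamenica and Gentzkow (2011)). They leave intermediate discount factors open, and they put forward the design of a stochastic process for a sluggish agent as a new problem for economic theory.

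We study that general problem. Our agent has any number of capabilities, an arbitrary concave payoff function and an arbitrary finite set of feasible adjustments. Rather than fix the trainer's objective, we ask which long-run joint distributions of capabilities and challenges she can induce. We answer in the limit where the agent's steps are small, so that he cannot move far within his planning horizon.

Our main result shows that the resemblance to persuasion is an equivalence. At each capability level, regard the long-run distribution of challenges as a \textit{prior}. The state of the training program acts as a \textit{signal}, and the agent's forecast of the coming challenges is a \textit{posterior}. His action is a direction of adjustment. When he is patient, the trainer can use any signal, subject only to the requirement that the induced adjustments cancel out in the long run. When his discount factor is $\delta<1$, Bayes plausibility is replaced by a single convex-order constraint. This constraint permits only full disclosure at $\delta=0$, and it relaxes as $\delta$ rises. Thus a more patient agent is easier to manipulate. The conditions are always necessary. For every $\delta>0$ they are also sufficient, on any region where the trainer has the means to steer the agent in every direction. She does not need to observe the agent, to know his exact starting point or to break his ties.

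We then solve the problem of maximizing the lowest long-run level of a single capability, for every concave payoff. If the agent gains and loses capability at the same speed, the trainer can make a patient agent behave as if her budget were twice as large. Up to one adjustment step, she cannot do better at any discount factor. The optimal program alternates between long loading phases and long rest phases. In the Eliaz--Spiegler example it yields approximately $2\mu/c$. Their two values, roughly $2\mu$ and $\mu/c$, turn out to be the values of full disclosure and of no disclosure in the same persuasion problem.

With several capabilities there may be no bound at all. Consider three muscle groups and three workouts, each of which exercises two groups. Each workout, repeated forever, would lead to a modest steady state. Yet rotating them can make all three groups grow without limit, while the payoff of the fully rational agent tends to $-\infty$. We classify the convex sets of feasible adjustments that are immune to this. They are the intervals on the line, the sets in the plane that are symmetric about the origin, and the ellipsoids centered at the origin.

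Several ideas in the paper have precedents. Eeckhout et al. (2010) show that a police force can gain by splitting a fixed monitoring budget into announced high and low intensities, and our loading phases work in a similar way. In dynamic persuasion (Ely (2017), Renault et al. (2017), Lehrer and Shaiderman (2026)), a sender discloses information about an exogenous process. Jain and Perchet (2024) reduce a dynamic forecasting problem to static persuasion. Our trainer has no private information. She designs the process itself, and the agent's state carries over between periods. The observation that a stationary present value is less variable than the underlying flow is the basis of Shiller's (1981) variance bound. Our sufficiency proof uses a promised marginal value as a state variable, as in Kydland and Prescott (1980). It also borrows the duality between closed measures and potentials from weak KAM theory (Ma\~{n}\'{e} (1996), Fathi and Siconolfi (2004)).

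As for several capabilities, it is known that myopic, norm-constrained steps lead to medians (Garg et al. (2019)) and can defeat stochastic optimization methods (Karimireddy et al. (2019)). The connection between the location of medians and inner products is due to Durier (1994) and Ben\'{\i}tez et al. (2002), and the latter's theorem is an ingredient of our classification.

\section{The Model}

An agent has a vector of capabilities $m\in\R^n$ and faces challenges from a compact metric space $D$. The trainer commits to a \textit{program}. This is a finite-state Markov chain $(s_t)$ with a given initial distribution, together with a function $f$ that assigns a challenge $d_t=f(s_t)$ to each state. The program does not depend on the agent's behavior.

The agent knows the program. In each period $t\geq1$ he observes $s_t$ and chooses a \textit{move} $a_t\in A$, so that
\[
m_t=m_{t-1}+\eps a_t .
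\]
Here $\eps>0$, and $A\subset\R^n$ is a compact set with $0\in\inte\conv A$. We write
\[
h(q)=\max_{a\in A}q\cdot a,\qquad B(q)=\arg\max_{a\in A}q\cdot a,\qquad \bar a=\max_{a\in A}|a| .
\]
A \textit{best-reply} is a pure strategy that maximizes $\E\sum_t\delta^tu(m_t,d_t)$, where $\delta\in[0,1)$.

The payoff $u$ is continuous. For each $d$, the function $u(\cdot,d)$ is concave and $L$-Lipschitz and has a unique maximizer, the \textit{ideal point} of $d$. It follows that $u(m,d)\to-\infty$ as $|m|\to\infty$, uniformly in $d$.\footnote{For all challenges near a given $d$, the payoff on the unit sphere around the ideal point of $d$ is below the payoff at its center by a fixed margin. Now use concavity and the compactness of $D$.} We call $u$ \textit{smooth} if the marginal payoff $g(m,d)=\nabla_mu(m,d)$ exists and is uniformly continuous. Sections 3 and 5 assume smoothness, and Section 4 does not.

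An \textit{outcome} of a program, an initial capability and a best-reply is a probability distribution on $\R^n\times D$ that is a weak limit point of
\[
\frac1T\sum_{t=1}^T\mathrm{Law}(m_t,d_t).
\]
The outcome determines average capability, average training cost, average performance, and every other criterion of this kind.

\medskip
\noindent\textit{Discussion of the small-step limit}

\noindent The agent's planning horizon is of order $1/(1-\delta)$, so the distance he can travel within it is of order $\eps/(1-\delta)$. We call $(\eps_j,\delta_j)$ a \textit{sluggish sequence with limit} $\delta\in[0,1]$ if
\[
\delta_j\to\delta\qquad\text{and}\qquad\frac{\eps_j}{1-\delta_j}\to0 .
\]
For $\delta<1$ the second condition just says that the steps become small. The case $\delta=1$ describes an agent who looks many periods ahead but needs even more periods to change appreciably.

The Eliaz--Spiegler model has $n=1$, $A=\{-1,0,1\}$ and
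\begin{equation}
u(m,d)=-cm-\max(0,d-m).\label{ES}
\end{equation}
Their restriction $m\geq0$ never binds. If we measure $m$ and $d$ in units of their budget $\mu$, then $\eps=1/\mu$. Small steps therefore correspond to large budgets.

\medskip
\noindent\textit{The agent's first-order condition}

\noindent Let $u$ be smooth, and let $\omega$ be a concave, nondecreasing modulus of continuity for $g$. Along a best-reply, define the \textit{shadow value} of capability, and its counterpart when capability is frozen at $x$, by
\[
q_t=(1-\delta)\E_t\sum_{i\geq0}\delta^ig(m_{t+i},d_{t+i}),\qquad
Q_t(x)=(1-\delta)\E_t\sum_{i\geq0}\delta^ig(x,d_{t+i}).
\]
The agent can replace $a_t$ with any $a\in A$ and leave all his later moves unchanged. This shifts his whole path by $\eps(a-a_t)$. Since the deviation is unprofitable,
\begin{equation}
q_t\cdot a_t\geq h(q_t)-2\bar a\,\omega(2\bar a\eps).\label{foc}
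\end{equation}
If $A$ is convex, he can deviate by an arbitrarily small amount, and then $a_t\in B(q_t)$ exactly. Finally, $|m_{t+i}-m_{t-1}|\leq(i+1)\bar a\eps$, so Jensen's inequality gives
\begin{equation}
|q_t-Q_t(m_{t-1})|\leq\omega\Big(\frac{\bar a\eps}{1-\delta}\Big).\label{frozen}
\end{equation}

\section{A General Characterization}

In this section $A$ is finite and $u$ is smooth. For bounded random vectors, write $z\preceq q$ if $\E\phi(z)\leq\E\phi(q)$ for every convex $\phi:\R^n\to\R$. By Strassen (1965), this holds if and only if there is a random vector $q'$, distributed as $q$, with $\E[q'\mid z]=z$. In particular, $q\preceq g$ says that $q$ is distributed as the posterior mean of $g$ under some signal.

For $\delta\in[0,1]$, let $\Pi_\delta$ be the set of distributions of $(m,d)$ that can be extended to a joint distribution of $(m,d,q,z,a)$, with $q$ and $z$ bounded, that satisfies three conditions.
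\begin{description}
\item[Obedience.] $a\in B(q)$ almost surely.
\item[Balance.] $\E[\nabla\psi(m)\cdot a]=0$ for every $\psi\in C_c^\infty(\R^n)$.
\item[Plausibility.] Conditional on almost every $m$,
\[
\begin{array}{ll}
q=(1-\delta)g(m,d)+\delta z\ \text{ and }\ z\preceq q, & \text{if }\delta<1;\\[2pt]
q\preceq g(m,d), & \text{if }\delta=1.
\end{array}
\]
\end{description}
These are static, linear constraints on a joint distribution. Balance says that the moves leave the distribution of $m$ unchanged to first order.

To implement an outcome, the trainer needs a sufficient variety of challenges. We call an open, connected set $X\subseteq\R^n$ \textit{trainable} if it contains the ideal point $m^\circ$ of some challenge $d^\circ$, and if for every $m\in X$ and every direction $p\neq0$:
\begin{itemize}
\item[(a)] some challenge $d$ has $p\cdot g(m,d)>0$;
\item[(b)] some challenge $d$ has $B(g(m,d))=\{a\}$ with $p\cdot a>0$.
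\end{itemize}
Both requirements hold if $g(m,D)$ contains a neighborhood of the origin. When $A=\{-1,0,1\}^n$, it is enough that $g(m,D)$ meet every open orthant.

\begin{proposition}\label{main}
Fix a sluggish sequence $(\eps_j,\delta_j)$ with limit $\delta\in[0,1]$.

\noindent(i) For each $j$, let $\pi_j$ be an outcome of some program, initial capability and best-reply at $(\eps_j,\delta_j)$. If $\pi_j\to\pi$ weakly, then $\pi\in\Pi_\delta$.

\noindent(ii) Conversely, let $\delta>0$, let $X$ be trainable, and let $\pi\in\Pi_\delta$ have compact support in $X\times D$. For every bounded set $M_0\subset\R^n$ there is a sequence of programs under which capability stays bounded for each large $j$, and all outcomes converge to $\pi$, uniformly over $m_0\in M_0$ and over the agent's best-replies.

\noindent(iii) If $0\leq\delta<\delta'\leq1$, then $\Pi_\delta\subseteq\Pi_{\delta'}$.
\end{proposition}

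On a trainable region, then, the choice among all Markov programs reduces in the limit to a choice from $\Pi_\delta$. For $\delta=1$ this is a persuasion problem. At each $m$ the trainer chooses a prior over challenges and a signal about them. The receiver chooses $a\in A$ to maximize the posterior expectation of $g(m,d)\cdot a$. The only trace of the dynamics is the balance condition.

For $\delta=0$, plausibility reads $q=g(m,d)$, which is full disclosure. In between, $z$ stands for the expectation of tomorrow's shadow value. Today's challenge is observed and has weight $1-\delta$ in $q$, which limits how much the trainer can pool. For example, conditional on $m$, standard deviations in every direction satisfy
\[
\frac{1-\delta}{1+\delta}\,\mathrm{sd}(g)\leq\mathrm{sd}(q)\leq\mathrm{sd}(g).
\]
The first inequality follows from $(1-\delta)g=q-\delta z$ and $z\preceq q$. The second follows from the proof of part (iii). Thus impatience acts like a mandatory disclosure rule.

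Most of the work is in part (ii). Obedience allows the agent to be indifferent, and optimal signals typically make him so. We must construct finite programs that make his incentives strict at the same discount factor. We must also connect the programs for different capability levels without ever observing the agent. We give the two short proofs first.

\proofof{i}{main}
\noindent Let $z_t=\E_tq_{t+1}$, so that $q_t=(1-\delta_j)g(m_t,d_t)+\delta_jz_t$. The variables $q_t,z_t,a_t$ are uniformly bounded. Hence, along a subsequence of the horizons that define $\pi_j$, the time-averaged law of $(m_t,d_t,q_t,z_t,a_t)$ converges. Write $\E^j$ for expectation under the limit. After passing to a subsequence of $j$, these limits converge in turn to an extension of $\pi$. It satisfies obedience by (\ref{foc}).

For $\psi\in C_c^\infty$ we have $\psi(m_t)-\psi(m_{t-1})=\eps_j\nabla\psi(m_t)\cdot a_t+O(\eps_j^2)$. Averaging over time gives $\E^j[\nabla\psi(m)\cdot a]=O(\eps_j)$, and balance follows.

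Now let $\psi\geq0$ and let $\phi$ be convex. By Jensen's inequality,
\[
\E[\psi(m_t)\phi(z_t)]\leq\E[\psi(m_t)\phi(q_{t+1})]\leq\E[\psi(m_{t+1})\phi(q_{t+1})]+O(\eps_j).
\]
Therefore
\begin{equation}
\E^j[\psi(m)\phi(z)]\leq\E^j[\psi(m)\phi(q)]+O(\eps_j).\label{cx1}
\end{equation}
Combining this with $\phi(q)\leq(1-\delta_j)\phi(g)+\delta_j\phi(z)$, we obtain
\begin{equation}
\E^j[\psi(m)\phi(q)]\leq\E^j[\psi(m)\phi(g)]+O\Big(\frac{\eps_j}{1-\delta_j}\Big).\label{cx2}
\end{equation}
Let $j\to\infty$, using (\ref{cx1}) if $\delta<1$ and (\ref{cx2}) if $\delta=1$. Since $\psi$ is arbitrary and countably many functions $\phi$ determine the convex order, plausibility holds conditional on almost every $m$. $\blacksquare$

\proofof{iii}{main}
\noindent Condition on $m$. For convex $\phi$,
\[
\E\phi(q)\leq(1-\delta)\E\phi(g)+\delta\E\phi(z)\leq(1-\delta)\E\phi(g)+\delta\E\phi(q).
\]
Hence $q\preceq g$, which covers $\delta'=1$. For $\delta'<1$, put
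\[
z'=\beta z+(1-\beta)q,\qquad\beta=\frac{\delta(1-\delta')}{\delta'(1-\delta)}\in[0,1].
\]
Then $q=(1-\delta')g+\delta'z'$ and $z'\preceq q$. $\blacksquare$

\proofof{ii}{main}
\noindent A \textit{drill} $\Delta$ is an irreducible program together with a recommended move $a(s)$ for each state $s$. Its invariant distribution induces a distribution of challenges $\nu_\Delta$ and an average recommended move $v_\Delta$. Let $Q^\delta(s,x)$ be the value of $Q_t(x)$ when $s_t=s$ and the drill runs forever. For $\delta=1$, set $Q^1(s,x)=\int g(x,\cdot)\,d\nu_\Delta$. By irreducibility, $Q^\delta(s,x)$ is jointly continuous in $(\delta,x)\in[0,1]\times\R^n$.

The drill is \textit{strict at} $x$ if $B(Q^\delta(s,x))=\{a(s)\}$ for all $s$. Because $A$ is finite, the set of such $x$ is open. Steps 1--3 prove the following claim.

\medskip
\noindent\textbf{Claim.} \textit{Fix $x\in X$, a continuous function $w:D\to\R$, a vector $p$ and a number $\rho$. Suppose that $\int w\,d\nu_\Delta+p\cdot v_\Delta\leq\rho$ for every drill $\Delta$ that is strict at $x$. If $(d,q,z,a)$ satisfies obedience and plausibility with $m\equiv x$, then $\E[w(d)+p\cdot a]\leq\rho$.}

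\medskip
In proving it we write $g(d)=g(x,d)$, $r(d,a)=w(d)+p\cdot a$ and $G=\conv g(D)$. The set $G$ is compact, and $0\in\inte G$ by (a). We may assume that $a$ is always a vertex of $\conv A$, because some vertex maximizes $p\cdot a$ over $B(q)$. For each vertex $a$, fix $e_a\in G$ with $B(e_a)=\{a\}$. Then
\begin{equation}
a\in B(q)\ \text{ and }\ \eta>0\quad\Longrightarrow\quad B(q+\eta e_a)=\{a\}.\label{tie}
\end{equation}

\step{1}{The claim holds for $\delta=1$}
By Strassen's theorem there are distributions $\nu_q$ on $D$ that average to the law of $d$ and satisfy $\int g\,d\nu_q=q$. For some realization $(q,a)$ we have $\int w\,d\nu_q+p\cdot a\geq\E r$. By Carath\'{e}odory's theorem, we can replace $\nu_q$ with a finitely supported distribution that has the same integrals of $g$ and $w$. Mix it, with a small weight, with a finitely supported distribution under which $g$ has mean $e_a$. By (\ref{tie}), independent draws from the mixture, with the constant recommendation $a$, form a drill that is strict at $x$. Letting the weight tend to zero gives $\E r\leq\rho$. $\square$

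\step{2}{A concave potential for $0<\delta<1$}
Let $T_d(y)=(1-\delta)g(d)+\delta y$. This map sends $\inte G$ into itself. We construct a concave function $W:\inte G\to\R$, bounded above, such that
\begin{equation}
W(T_d(y))\geq r(d,a)-\rho+W(y)\label{bell}
\end{equation}
for all $y\in\inte G$, all $d\in D$ and all vertices $a\in B(T_d(y))$.

Let $D'$ be a countable dense subset of $D$. The set $B(q)$ is a singleton outside finitely many hyperplanes, and each $T_d$ is an invertible affine map. We can therefore choose $y^\circ\in\inte G$ such that $B(T_d^i(y^\circ))$ is a singleton for all $d\in D'$ and all $i\geq1$.

A \textit{routine} is a finite Markov chain that never revisits a state and ends in a terminal state, possibly at once. Each nonterminal state carries a challenge. Assign the value $y^\circ$ to the terminal state. Working backward, assign the value $T_d(y)$ to a state that carries $d$ and whose successor has expected value $y$. The \textit{opening value} of the routine is the expected value of its initial state. The routine is \textit{strict} if $B$ is a singleton at the value of every nonterminal state. In that case each such state has a challenge $d$ and a move $a$. The routine's \textit{surplus} is the expected sum of $r(d,a)-\rho$ over the nonterminal states visited.

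Let $W(y)$ be the supremum of the surplus over strict routines with opening value $y$. An initial lottery between two strict routines is a strict routine. Hence the set of opening values is convex, and $W$ is concave on it, with values in $(-\infty,\infty]$. For $d\in D'$, this set contains the points $T_d^i(y^\circ)$, which converge to $g(d)$. It is thus a convex set whose closure contains $G$, so it contains $\inte G$.

Next, $W(y^\circ)\leq0$. Take a strict routine with opening value $y^\circ$ that does not always end at once. Conditioning on its not ending at once preserves the opening value and the sign of the surplus. Now restart the routine whenever it would end, and discard states that are never reached. The result is a drill. The values we assigned solve the linear equations that determine $Q^\delta(\cdot,x)$, so the drill is strict at $x$. Its long-run average of $r$ is at most $\rho$ by hypothesis. By the renewal-reward theorem, the surplus is nonpositive.

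For any $y\in\inte G$, the point $y^\circ$ is a proper mixture of $y$ and a point of $\inte G$. Concavity therefore gives $W(y)<\infty$. A finite concave function on a bounded open convex set is continuous and bounded above.

Finally, take a strict routine with opening value $y+\eta e_a$, for a small $\eta>0$, and put a state that carries $d$ in front of it. By (\ref{tie}), the new routine is strict and its first move is $a$. Taking suprema and letting $\eta\to0$ gives (\ref{bell}). $\square$

\step{3}{The claim holds for $0<\delta<1$}
Write $g=g(d)$. Since $z\preceq q\preceq g$, both $q$ and $z$ lie in $G$. If they were bounded away from its boundary, we could take expectations in (\ref{bell}) and use $\E W(q)\leq\E W(z)$. The rest of this step deals with the boundary.

Let $F(y)$ be the smallest face of $G$ that contains $y$. The point $y$ lies in the relative interior of $F(y)$, and every distribution on $G$ with mean $y$ is concentrated on $F(y)$. Strassen's theorem therefore implies $\E\dim F(q)\leq\E\dim F(z)$. On the other hand, $q$ is a proper mixture of $g$ and $z$, so $g\in F(q)$ and $F(z)\subseteq F(q)$. Hence $F(z)=F(q)$ and $g\in F(z)$ almost surely. It follows that for some small, random $\tau>0$,
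\[
y:=z-\tau g=(1-\tau)\Big[z+\frac{\tau}{1-\tau}(z-g)\Big]\in(1-\tau)G\subset\inte G .
\]

For $\lambda\in(0,1)$, let $Y_\lambda=W(\lambda q)-W(\lambda z)$. The function $W(\lambda\,\cdot)$ is continuous and concave on $G$, so $\E Y_\lambda\leq0$. Since $\lambda g\in G$, the point $\lambda q=(1-\delta)\lambda g+\delta\lambda z$ is a mixture of points of the form $T_{d'}(\lambda z)$. Concavity and (\ref{bell}) give the uniform bound $Y_\lambda\geq\min r-\rho$.

Moreover, direct substitution shows that
\[
\lambda q=T_d\big((1-\beta)\lambda z+\beta\lambda y\big),\qquad\beta=\frac{(1-\lambda)(1-\delta)}{\lambda\delta\tau}.
\]
For each realization, $\beta\to0$ as $\lambda\to1$. Since $a\in B(q)=B(\lambda q)$, concavity and (\ref{bell}) imply that for $\lambda$ close to $1$,
\[
Y_\lambda\geq r(d,a)-\rho+\beta\,[W(\lambda y)-\sup W].
\]
The last term tends to zero because $y\in\inte G$. By Fatou's lemma, $\E r-\rho\leq0$. $\square$

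\step{4}{The distribution $\pi$ is a limit of tours}
A \textit{leg} consists of a drill $\Delta$, a starting point $x$ and a duration $\tau>0$, such that the segment $\{x+\sigma v_\Delta:0\leq\sigma\leq\tau\}$ lies in $X$ and $\Delta$ is strict at each of its points. A \textit{path} is a finite sequence of legs, each starting where the last one ended. A \textit{tour} is a nonempty path from $m^\circ$ to $m^\circ$. To obtain the \textit{distribution of a tour}, pick a time uniformly, record the position at that time, and draw a challenge from the current $\nu_\Delta$.

By (b), the moves recommended by one-state drills that are strict at $x\in X$ positively span $\R^n$. Hence any two points $y,y'$ near $x$ are joined by a path of duration $O(|y-y'|)$. Since $X$ is connected, any two points of $X$ are joined by a path.

Tours can be repeated and concatenated, so the weak closure of their distributions is convex. Fix a bounded continuous function $w(m,d)$, and let $\rho$ be the supremum of its expectation over tours. By the separation theorem, it suffices to show that $\int w\,d\pi\leq\rho$.

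Let $\Psi(x)$ be the supremum, over paths from $x$ to $m^\circ$, of the time integral of the expected value of $w-\rho$. It is finite, because putting a fixed path from $m^\circ$ to $x$ in front of any such path produces a tour. It is locally Lipschitz, because nearby points are joined by short paths. Suppose that $\Delta$ is strict at $x$. Putting a short leg of $\Delta$ in front of a path shows that
\begin{equation}
\int w(y,\cdot)\,d\nu_\Delta+\nabla\Psi(y)\cdot v_\Delta\leq\rho\label{hj}
\end{equation}
at every $y$ near $x$ where $\Psi$ is differentiable, and hence almost everywhere near $x$.

For large $i$, choose $\psi_i\in C_c^\infty$ that agrees, near the support of $m$, with the mollification of $\Psi$ at scale $1/i$. The gradients $\nabla\psi_i$ are uniformly bounded on that support. Fix $x$ in the support. Averaging (\ref{hj}) shows that every limit point $p$ of $\nabla\psi_i(x)$ satisfies the hypothesis of the claim for the function $w(x,\cdot)$. Therefore, for almost every $x$,
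\[
\limsup_{i\to\infty}\E[w(m,d)+\nabla\psi_i(m)\cdot a\mid m=x]\leq\rho .
\]
Integrate over $x$ and apply Fatou's lemma. By balance, the gradient terms have expectation zero. Thus $\int w\,d\pi\leq\rho$. $\square$

\step{5}{The trainer can reset the agent}
Choose integers $N_j$ with $N_j(1-\delta_j)\to\infty$ and $N_j\eps_j\to0$. Challenges more than $N_j$ periods ahead have a vanishing weight in $q_t$, and the agent moves a vanishing distance in $N_j$ periods.

Fix $\eta>0$. We show that for every $R$ there is a number $\sigma(R)$ with the following property. For large $j$, a block of $\lceil\sigma(R)/\eps_j\rceil$ periods of $d^\circ$ takes an agent who starts within distance $R$ of $m^\circ$ to within distance $\eta$ of $m^\circ$, whatever follows the block. We call this block an $R$-\textit{reset}.

Outside the last $N_j$ periods of the block, (\ref{foc}) and (\ref{frozen}) give
\[
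u(m_t,d^\circ)-u(m_{t-1},d^\circ)\geq\eps_j\big[h(g(m_{t-1},d^\circ))-o(1)\big],
\]
uniformly in $m_{t-1}$. By concavity and the uniqueness of the ideal point, $h(g(\cdot,d^\circ))$ is bounded away from zero outside any neighborhood of $m^\circ$. Choose $\beta>0$ so that a shortfall $u(m^\circ,d^\circ)-u(m,d^\circ)$ of at most $2\beta$ implies $|m-m^\circ|\leq\eta$. The shortfall starts at no more than $LR$. While it exceeds $\beta$, it falls by at least a fixed multiple of $\eps_j$ per period. Once it is at most $\beta$, it stays below $\beta+o(1)$ until the block ends, including the last $N_j$ periods. A large enough $\sigma(R)$ therefore has the required property. $\square$

\step{6}{Every tour can be implemented}
Fix a tour of duration $\tau$. Take $\eta\in(0,\frac12)$ so small that each drill is strict on the closed $3\eta$-neighborhood of its segment, and take a large integer $K$.

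A \textit{run} goes through the tour $K$ times. For each leg, of duration $\tau'$ say, it plays the leg's drill for $\lceil\tau'/\eps_j\rceil$ periods from a fixed state. Let $\hat m_t$ equal $m^\circ$ plus $\eps_j$ times the sum of the moves recommended so far in the run. This depends only on the realized states. Call the run \textit{regular} if $\hat m_t$ always stays within $\eta$ of the corresponding position on the tour. By the ergodic theorem for finite Markov chains, the probability of a regular run tends to one as $j\to\infty$.

The program begins with a reset that is long enough for $M_0$, and then repeats the following cycle. It plays a run. If the run was regular, it plays a $3\eta$-reset. Otherwise it plays a $(K\tau\bar a+1)$-reset. With the history of the current cycle as the state, this is a finite-state program.

Suppose the agent starts a run within $\eta$ of $m^\circ$. Consider a period that is not among the last $N_j$ of its leg. By (\ref{frozen}), $q_t=Q^\delta(s_t,m_{t-1})+o(1)$. If $m_{t-1}$ is within $3\eta$ of the leg's segment, strictness holds with a uniform margin, so for large $j$ (\ref{foc}) forces $a_t=a(s_t)$. The excluded periods contribute $O(N_j\eps_j)=o(1)$ to his position over the whole run. By induction on $t$, on a regular run he stays within $2\eta+o(1)<3\eta$ of the corresponding position on the tour. On an irregular run he ends within $K\tau\bar a+1$ of $m^\circ$. In both cases Step 5 ensures that he starts the next run within $\eta$ of $m^\circ$. In particular, his capability stays bounded.

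The trainer's cycles are independent and identically distributed. As $j\to\infty$, cycles with irregular runs take up a vanishing share of time, and the other resets take up a share of at most $\sigma(3\eta)/(K\tau)+o(1)$. Within runs, the frequency distribution of the tour position and the challenge converges to the distribution of the tour. Hence, in the bounded-Lipschitz metric, every outcome is within
\[
O\Big(\eta+\frac{\sigma(3\eta)}{K\tau}\Big)+o(1)
\]
of that distribution, uniformly over $m_0\in M_0$ and over best-replies. Choose a tour close to $\pi$, then a small $\eta$, then a large $K$, and then a large $j$. A diagonal sequence completes the proof. $\blacksquare$

\section{A Single Capability}

We now return to the criterion of Eliaz and Spiegler, and allow kinked payoffs such as (\ref{ES}). Let $n=1$, $m_0\in\eps\mathbb{Z}$ and $A=\{-\ell,\ldots,k\}$, where the speeds $k$ and $\ell$ are positive integers. A Markov best-reply is one that depends only on $(s_t,m_{t-1})$ and is optimal from every such pair. The \textit{floor} of an invariant distribution of the resulting process is the infimum of $m$ over its support.

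A challenge $d$ costs the trainer $\kappa(d)\geq0$, where $\kappa$ is continuous. Some challenge, which we call \textit{rest}, is free. As a benchmark, consider an agent who chooses his capability once and for all against a distribution of challenges $\nu$. The most that a budget $b$ can achieve is
\[
V(b)=\max\Big\{m:\ m\text{ maximizes }\int u(\cdot,d)\,\nu(\mathrm{d}d)\text{ for some }\nu\text{ with }\int\kappa\,d\nu\leq b\Big\}.
\]
By compactness, the maximum exists and $V$ is right-continuous. Let
\[
\theta=\frac{\ell}{k+\ell}.
\]

\begin{proposition}\label{one}
Fix a budget $\mu\geq0$.

\noindent(i) For every $\eps$, every $\delta<1$, every program and every Markov best-reply, an invariant distribution with average cost at most $\mu$ has a floor of at most $V(\mu/\theta)+\eps$.

\noindent(ii) Fix $x<V(\mu/\theta)$, $\eta>0$ and a sluggish sequence with limit $1$. For large $j$ there is a program that alternates between a loading phase and a rest phase, has average cost at most $\mu+\eta$, and ensures $\liminf_tm_t\geq x$ almost surely for every initial capability and every best-reply. The agent has a Markov best-reply to this program with a unique invariant distribution.
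\end{proposition}

Thus, for a patient agent, timing multiplies the budget by $1+k/\ell$. The multiplier does not depend on the agent's payoff or on the trainer's costs.

Proposition \ref{main} explains the formula. When $n=1$, balance reduces to $\E[a\mid m]=0$. The trainer must therefore persuade the agent to move up a fraction $\theta$ of the time, and she can let him move down for the remainder. She concentrates her whole budget on the signal realization that tells him to move up.

For the payoff (\ref{ES}) with $\kappa(d)=d$, a level $m>0$ can be optimal only if $\nu(d\geq m)\geq c$. Hence $V(b)=b/c$ when $D$ is a long enough interval starting at zero. With $k=\ell=1$ the best floor is $2\mu/c$ in the limit.\footnote{In the units of Eliaz and Spiegler, the best floor is $(2/c+o(1))\mu$ when $\delta\to1$ and $\mu(1-\delta)\to\infty$. Rounding challenges up to integers only raises the marginal payoffs used in the proof. Because $V$ is linear, the rounding and the slack $\eta$ can be absorbed in the $o(1)$ term.} To compare this with the earlier results, let the target be $m$ and let the challenges be $0$ and $m$. The prior probability of the hard challenge is then $\mu/m$. The agent moves up when his posterior is at least $c$, and he must be willing to do so at least half of the time.
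\[
\begin{array}{lcc}
\text{Signal} & \text{Requirement} & \text{Highest }m\\ \hline
\text{Full disclosure} & \mu/m\geq1/2 & 2\mu\\
\text{No disclosure} & \mu/m\geq c & \mu/c\\
\text{Posteriors }0\text{ and }c & \mu/(mc)\geq1/2 & 2\mu/c
\end{array}
\]
Up to one unit, the first two rows are the myopic and patient values of Eliaz and Spiegler. The third row uses the prosecutor's signal of Kamenica and Gentzkow (2011).

\proofof{i}{one}
\noindent Consider the stationary process, and let $\underline m$ be its floor, which we may assume is finite. Stationarity implies $\E a_t=0$. Hence the event $U=\{a_t>-\ell\}$ has probability at least $\theta$. Define
\[
\nu=(1-\delta)\sum_{i\geq0}\delta^i\,\mathrm{Law}(d_{t+i}\mid U).
\]
Since $\kappa\geq0$, we have $\int\kappa\,d\nu\leq\mu/\theta$.

On $U$, the agent could lower $a_t$ by one and keep his later moves. Therefore
\[
\sum_{i\geq0}\delta^i\,\E\big[u(m_{t+i},d_{t+i})-u(m_{t+i}-\eps,d_{t+i})\mid U\big]\geq0 .
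\]
By concavity, the inequality continues to hold when we replace each $m_{t+i}$ with $\underline m$. Thus $\underline m$ is at least as good as $\underline m-\eps$ against $\nu$. Some maximizer against $\nu$ is therefore at least $\underline m-\eps$, and so $\underline m-\eps\leq V(\mu/\theta)$. $\blacksquare$

\proofof{ii}{one}
\step{1}{The program}
Let $m^*=V(\mu/\theta)$ and fix $x<x'<y<m^*$. Let $g(d)$ be the right derivative of $u(\cdot,d)$ at $y$. Under a distribution that attains $m^*$, the mean of $g$ is nonnegative. Also, some challenge $d$ has $u(m^*,d)\geq u(y,d)$. This challenge has $g(d)>0$, since otherwise every point of $[y,m^*]$ would be an ideal point. Mixing in this challenge and applying Carath\'{e}odory's theorem, we find a finitely supported $\nu$ and a number $\theta'\in(\theta,1)$ with
\[
\gamma:=\int g\,d\nu>0\qquad\text{and}\qquad\theta'\int\kappa\,d\nu<\mu+\eta .
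\]

We suppress the index $j$. Choose integers $N$ and $T$ with $N(1-\delta)\to\infty$, $N/T\to0$ and $T\eps\to0$. The program follows a cyclic calendar of $T$ dates. On the first $\lceil\theta'T\rceil$ dates, which form the loading phase, challenges are drawn independently from $\nu$. The other dates are rest. Whenever the calendar is at its first date, it stays there for another period with probability $\frac12$. The state is the date together with the current challenge. For large $j$ the average cost is below $\mu+\eta$. $\square$

\step{2}{The floor}
Call a loading period \textit{early} if at least $N$ more loading periods are certain to follow it. Suppose that period $t$ is early, $m_{t-1}\leq x'$ and $a_t<k$. Let the agent raise $a_t$ by one and keep his later moves. For large $j$ he remains below $y$ for the next $N$ periods. His expected gain, multiplied by $(1-\delta)/\eps$, is therefore at least
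\[
(\delta-\delta^{N+1})\gamma-(1-\delta+\delta^{N+1})L .
\]
This is positive for large $j$, a contradiction. Hence in every early period
\[
m_t\geq\min\{m_{t-1}+k\eps,\ x'-\ell\eps\}.
\]
A cycle consists of at least $\theta'T-N$ early periods, followed by at most $(1-\theta')T+N$ other periods. Now $k\theta'>\ell(1-\theta')$ and $T\eps\to0$. For large $j$, an agent who enters a cycle with capability $m$ therefore never falls below $\min\{m,x\}$ during it, and ends it with at least $\min\{m+\eps,x\}$. Thus $\liminf_tm_t\geq x$. $\square$

\step{3}{The invariant distribution is unique}
Taking the maximum of a concave sequence over a sliding window gives a concave sequence. Value iteration therefore shows that, in each state $s$, the agent's total payoff from choosing $m_t=m$ is concave on $\eps\mathbb{Z}$. It tends to $-\infty$ as $|m|\to\infty$, so it has a maximizer $m(s)$. Moving as close as possible to $m(s)$ is a Markov best-reply. Under it, capability eventually stays between the lowest and the highest target. A state $s$ at the first date can be reached from every state and can repeat any number of times. Hence $(s,m(s))$ can be reached from every pair, and the invariant distribution exists and is unique. $\blacksquare$

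\section{Several Capabilities}

With a single capability, timing has a bounded effect. We now ask when this is true in general. Call a compact convex set $A$ with $0\in\inte A$ \textit{safe} if one of the following holds:
\begin{itemize}
\item $n=1$;
\item $n=2$ and $A=-A$;
\item $A$ is an ellipsoid centered at the origin.
\end{itemize}

\begin{proposition}\label{many}
(i) Suppose that $A$ is safe and $u$ is smooth. For every $\eps$, $\delta<1$ and $m_0$, there is a bounded set that the agent never leaves, under any program and any best-reply.

\noindent(ii) Suppose that $\conv A$ is not safe. Then there is a set $D$ of at most three points in the open unit ball of $\R^n$ with the following property. If
\begin{equation}
u(m,d)=d\cdot m-\sqrt{1+|m|^2}\label{pump}
\end{equation}
and $\eps/(1-\delta)$ is small enough, a deterministic cycle of these challenges yields $\liminf_t|m_t|/t>0$ for every initial capability and every best-reply.
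\end{proposition}

In (\ref{pump}), a challenge specifies the return to each capability, and the square root is a maintenance cost. For an example, let $A=\{-1,0,1\}^3$ and let the challenges be
\[
\tfrac23(1,1,0),\qquad\tfrac23(1,0,1),\qquad\tfrac23(0,1,1).
\]
Their ideal points are $(2,2,0)$, $(2,0,2)$ and $(0,2,2)$. When the three capabilities are equal and positive, the marginal maintenance cost of each is below $1/\sqrt3<2/3$. The agent therefore builds the two that are being exercised and lets the third decline. If the challenges rotate in long blocks, each capability rises two thirds of the time. At high levels, his gain from shedding the idle capability exceeds his gain from building the other two, but the speed limit prevents this difference in intensity from affecting his moves. His payoff tends to $-\infty$, although he foresees this and could always stand still.

Asymmetry makes the phenomenon possible with only two capabilities. For instance, $\conv\{-\ell,\ldots,k\}^2$ is not safe whenever $k\neq\ell$.

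\proofof{i}{many}
\step{1}{Far from the origin, $q_t\cdot m_t<0$}
By concavity, $g(m,d)\cdot m\leq u(m,d)-u(0,d)$. Since $u$ is $L$-Lipschitz,
\[
g(m_{t+i},d)\cdot m_t\leq u(m_t,d)-u(0,d)+2L\,i\,\bar a\eps .
\]
Hence
\[
q_t\cdot m_t\leq\max_d\,[u(m_t,d)-u(0,d)]+\frac{2L\bar a\eps}{1-\delta}.
\]
The right-hand side is negative when $|m_t|\geq R$, for some $R$ that does not depend on the program. $\square$

\step{2}{A norm that cannot increase}
We find a norm such that $q\cdot m<0$ and $a\in B(q)$ imply $\|m-\eps a\|\geq\|m\|$.

If $n=1$, then $a$ and $m$ have opposite signs, and the absolute value works. If $A=\{a:a^\top Ma\leq1\}$ with $M$ positive definite, then $a$ is a positive multiple of $M^{-1}q$. Thus $m^\top Ma<0$, and $\|m\|=(m^\top Mm)^{1/2}$ works.

If $n=2$ and $A=-A$, let $m^\perp$ be the rotation of $m$ by a right angle, and set $\|m\|=h(m^\perp)$.\footnote{This norm goes back to Busemann's (1947) solution of the isoperimetric problem in a normed plane.} Choose $b\in B(m^\perp)$. Since $b\cdot m^\perp=\|m\|>0$, we can write $a=\alpha m+\beta b$. By symmetry, $|a\cdot m^\perp|\leq\|m\|$. Hence $|\beta|\leq1$ and $\beta b\in A$. Then $q\cdot a\geq q\cdot\beta b$, which means that $\alpha\,q\cdot m\geq0$, and so $\alpha\leq0$. Therefore
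\[
\|m-\eps a\|\geq b\cdot(m-\eps a)^\perp=(1-\eps\alpha)\|m\|\geq\|m\| .
\]

Because $A$ is convex, $a_t\in B(q_t)$. By Step 1, $\|m_t\|\leq\|m_{t-1}\|$ whenever $|m_t|\geq R$. Thus $\|m_t\|$ never exceeds the larger of $\|m_0\|$ and $\max_{|m|\leq R}\|m\|$. $\blacksquare$

\proofof{ii}{many}
\step{1}{The challenges}
We find at most three points $d_i$, and positive weights $p_i$ that sum to one, such that the convex function
\[
H(y)=\sum_ip_i\,h(d_i-y)
\]
has no minimizer in $\conv\{d_i\}$.

Suppose first that $\conv A$ is symmetric about the origin. Then $n\geq3$, and $h$ is a norm that does not come from an inner product. Ben\'{\i}tez et al. (2002) prove that a real normed space of dimension at least three is an inner product space if and only if, for every three points, some minimizer of the sum of the distances to these points lies in their convex hull. This gives three suitable points, with equal weights.

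Otherwise $n\geq2$, and $\chi(e)=\log h(e)-\log h(-e)$ is odd and not identically zero. It is locally Lipschitz on the connected set $\R^n\setminus\{0\}$, so its gradient is nonzero on a set of positive measure. Hence there is an $e\neq0$ such that $h$ is differentiable at $e$ and at $-e$, and
\[
\nabla\chi(e)=\frac{\nabla h(e)}{h(e)}+\frac{\nabla h(-e)}{h(-e)}\neq0 .
\]
Let $d_1=e$ and $d_2=-e$, with weights proportional to $1/h(e)$ and $1/h(-e)$. Then $H$ is constant on the segment between them. But $\nabla H(0)$ is a nonzero multiple of $\nabla\chi(e)$, so no point of the segment is a minimizer.

In both cases, the minimizers of $H$ form a nonempty compact convex set that is strictly separated from $\conv\{d_i\}$ by a hyperplane. Some large closed Euclidean ball therefore contains the points $d_i$ in its interior and contains no minimizer. Translating and rescaling the points $d_i$ does the same to the minimizers, so we may assume that this is the unit ball. Fix a minimizer $y^*$. For some $\eta>0$,
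\begin{equation}
H(y)\geq H(y^*)+\eta\qquad\text{whenever }|y|\leq1.\quad\square\label{gap}
\end{equation}

\step{2}{Unbounded growth}
Let $\xi=\eps/(1-\delta)$, $N=\xi^{-1/4}/(1-\delta)$ and $T=\xi^{-1/2}/(1-\delta)$. The cycle plays each $d_i$ in turn for $\lceil p_iT\rceil$ periods. Below, $o(1)$ refers to $\xi\to0$ and is uniform in $\delta$, in the agent's position and in his best-reply.

Consider a cycle that starts at $m$, and let $y=m/\sqrt{1+|m|^2}$, so that $|y|<1$. The agent moves a distance $O(\eps T)=o(1)$ during the cycle. Outside the last $\lceil N\rceil$ periods of block $i$, (\ref{frozen}) gives $q_t=d_i-y+o(1)$. By (\ref{foc}), $(d_i-y)\cdot a_t\geq h(d_i-y)-o(1)$. Also $(d_i-y^*)\cdot a_t\leq h(d_i-y^*)$. Subtracting,
\[
(y^*-y)\cdot a_t\geq h(d_i-y)-h(d_i-y^*)-o(1).
\]

Now let $\Lambda(x)=y^*\cdot x-\sqrt{1+|x|^2}$. Its gradient is $y^*-y+o(1)$ throughout the cycle. Since $N/T\to0$, summing over the cycle shows that $\Lambda$ rises by at least
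\[
\eps T\,[H(y)-H(y^*)-o(1)].
\]
By (\ref{gap}), this is at least $\eps T\eta/2$ when $\xi$ is small. Thus $\Lambda(m_t)$ grows linearly in $t$. Since $\Lambda$ is Lipschitz, so does $|m_t|$. $\blacksquare$

\section{Discussion}

We comment on two differences between our findings and those of Eliaz and Spiegler.

\subsection{The Order of Limits}

The value $2\mu/c$ does not contradict their bound $\mu/c-1$. They fix the step size and let $\delta\to1$, so that $\eps/(1-\delta)\to\infty$. In that limit the agent can drop to zero capability in a negligible part of his horizon, and this option caps his average maintenance cost at $\mu$. In our limit the descent takes many horizons, and the cap disappears.

The comparison between the horizon and the adjustment time also explains why the trainer can send signals at all. A loading phase must be long relative to the horizon, so that it determines the agent's forecast. A rest phase must be short relative to the adjustment time, so that it does little damage. There is room for both when $\eps/(1-\delta)$ is small. Proposition \ref{one}(i) shows that, as the steps shrink, no other way of taking the limits yields a higher floor.

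\subsection{The Role of Randomization}

Eliaz and Spiegler show by example that a predictable cycle can do worse than their random program, because the agent lets his capability slide between challenges. Along a sluggish sequence with limit $1$, this loss vanishes. In Step 1 of the proof of Proposition \ref{main}(ii), we can give the mixture rational weights and replace the independent draws with a deterministic cycle that has the same frequencies. This cycle is a drill with the same $Q^1$. We can then restrict Step 4 to such drills, and every run in Step 6 is regular for large $j$.

Hence, when $\delta=1$, every outcome in Proposition \ref{main}(ii) can be approached by deterministic programs. These programs repeat a short cycle of challenges within each block, and arrange the blocks in a long cycle. This is the nested structure of a periodized training plan. The short cycle sets the agent's posterior, and the lengths of the blocks set the distribution of posteriors.

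\section{Conclusion}

We have shown that arranging challenges in time is a form of information design. The share of time spent on each challenge is the prior, the schedule is the signal, and the agent's impatience limits how coarse the signal can be. With one capability, this yields a budget multiplier that depends only on the agent's adjustment speeds. With several, the shape of the set of feasible adjustments determines whether the effect of timing is bounded.

Our characterization is a small-step limit, and it does not give exact values at a fixed step size. Its sufficiency part is confined to trainable regions. We have also not characterized the outcomes when the agent's horizon and his adjustment time are of the same order. In that case the shadow value depends on where the agent expects his capability to go, and the persuasion problems at different capability levels no longer separate.

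\end{document}
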